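\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\tr}[1]{\,{}^t\!#1}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On pairs of ternary quadratic forms with the same representations over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Oishi-Tomiyasu states that an anisotropic pair of linearly independent rational ternary quadratic forms is determined, up to equivalence and a constant factor, by its simultaneous representations over $\Q$. We give a short proof that does not use quartic rings or their resolvents. The equivalence is constructed directly from the singular members of the two pencils. The proportionality of the two determinants is proved by counting $p$-adic square classes and, in one remaining case, by a descent with two primes. An example shows that this case cannot be settled locally.
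\end{abstract}

\section{Introduction}

This article concerns the extent to which a pair of ternary quadratic forms is determined by its values. A single positive-definite ternary form is determined over $\Z$ by its theta series \cite{Schiemann}, but not by its set of values, and Kaplansky proposed a conjectural description of the exceptions. Oishi-Tomiyasu \cite{OT} showed that, for forms not proportional to rational ones, the conjecture amounts to a statement about pairs of rational forms. This led her to study the sets
\[
q_k(A,B):=\{(A(\x),B(\x)) : 0\ne\x\in k^3\}
\]
of \textit{simultaneous representations}, in particular for $k=\Q$.

A pair $(A,B)$ is called \textit{non-singular} if the cubic form $\det(Ax-By)$ is not identically zero, and \textit{anisotropic} over $k$ if $(0,0)\notin q_k(A,B)$. The following is Theorem~1 of \cite{OT}, together with the existence of $r_1,r_2$, which is Proposition~7.1 there.

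\begin{thm}\label{thm:main}
Let $(A_1,B_1)$ and $(A_2,B_2)$ be pairs of ternary quadratic forms over $\Q$ such that
\begin{enumerate}[(a)]
\item each pair consists of two linearly independent forms,
\item each pair is non-singular and anisotropic over $\Q$,
\item $q_\Q(A_1,B_1)=q_\Q(A_2,B_2)$.
\end{enumerate}
Then there are non-zero integers $r_1,r_2$ with
\begin{equation}\label{eq:det}
r_1^{-1}\det(A_1x-B_1y)=r_2^{-1}\det(A_2x-B_2y).
\end{equation}
For any such $r_1,r_2$, there is $w\in GL_3(\Q)$ with
\begin{equation}\label{eq:equiv}
(r_1A_1,r_1B_1)(\x)=(r_2A_2,r_2B_2)(\x w).
\end{equation}
\end{thm}

The only earlier proof known to us is that of \cite[Sections 4--7]{OT}. It attaches a quartic algebra to each pair by Bhargava's parametrization \cite{Bhargava}, puts the pairs into a canonical form, and shows that the two algebras are isomorphic. The resulting equivalence under $GL_3\times GL_2$ is then corrected by means of a classification of the automorphisms of binary cubic forms. None of these steps is needed here.

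The outline of our proof is as follows. For an algebraic number $\theta$, the forms $C_i=A_i\theta-B_i$ take the same values on $\Q^3$. Counting the $p$-adic square classes among these values shows that $C_1$ and $C_2$ have the same rank, and the same discriminant if this rank is $2$ (Lemma~\ref{lem:local}). The count leaves one possible exception, namely a pair of rational lines against a smooth conic, and this is excluded by Proposition~\ref{prop:quartic}. Equality of the ranks gives Eq.(\ref{eq:det}). Next, let $\theta$ be a simple root of the determinants, and let $\bv_i$ span the kernel of $C_i$. The discriminant of $C_i$ and the derivative of the determinant give the square class of $A_i(\bv_i)$ (Lemma~\ref{lem:root}). It follows that $\bv_2$ can be scaled so that $r_1A_1(\bv_1)=r_2A_2(\bv_2)$, and $w$ is the linear map that sends each $\bv_1$ to the corresponding $\bv_2$. The case of a multiple root reduces to binary forms.

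Several ingredients come from \cite{OT}, although no result of that paper is assumed. Lemmas~\ref{lem:root}(i) and \ref{lem:split} are contained in its Lemmas 4.1 and 4.2, and conjugate kernel vectors are used in its Lemma 6.4 to construct automorphisms. The $p$-adic comparison of singular members, the two sets of values in Proposition~\ref{prop:quartic}, and approximation at two primes all occur in the proof of its Proposition 7.1. The description of a pair by data attached to the roots of its determinant is classical (\textit{cf.}\ \cite{Waterhouse}). Lemma~\ref{lem:descent} is a descent in the manner of Lind \cite{Lind} and Reichardt \cite{Reichardt}. Its obstruction is a symbol of R\'edei's type \cite{Redei}, and the choice of two primes was suggested by the behavior of the Cassels--Tate pairing under quadratic twists \cite{Smith}; see \cite{BM} for the Hasse principle in such twist families. These theories are not used in the proof.

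The descent also replaces the last step in the proof of \cite[Proposition 7.1]{OT}, which we were unable to justify. This is explained in the Appendix, which is not needed for Theorem~\ref{thm:main}.

\section{Notation and symbols}

Vectors are rows, and a quadratic form $C$ is identified with its symmetric matrix, so that $C(\x)=\x C\tr{\x}$. We write $[c_1,\ldots,c_n]$ for a diagonal form, and $q_\Q(C)$ for the set of values of $C$ at non-zero rational vectors.

Let $K$ be a field of characteristic $0$. For $a,b\in K^\times$, the notation $a\doteq b$ means $a/b\in(K^\times)^2$. A form $C$ of rank $2$ over $K$ has a diagonalization with two non-zero entries $c_1,c_2$. Its \textit{discriminant} $\Delta(C):=-c_1c_2$ is well defined up to squares. We say that $C$ \textit{splits} over $K$ if it has rank $2$ and $\Delta(C)\doteq1$, \textit{i.e.}, if it is a product of two independent linear forms over $K$.

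For a quadratic field $M$, the ring of integers is $\mathcal O_M$, the conjugation is $\gamma\mapsto\bar\gamma$, and $N(\gamma):=\gamma\bar\gamma$. We use three standard facts.
\begin{enumerate}[($N$1)]
\item If $K$ is a number field and $a\in K^\times$ is not a square, then for infinitely many primes $p$ some embedding $K\hookrightarrow\Q_p$ sends $a$ to a non-square. In particular, every number field embeds in $\Q_p$ for infinitely many $p$.
\item If $p$ is a prime and $m\in\Z$ is prime to $p$, then infinitely many primes have the form $|N(\rho)|$ with $\rho\in m+p\mathcal O_M$.
\item The ring $\mathcal O_M[1/n]$ has a finitely generated unit group, and it is a principal ideal domain if $n$ is sufficiently divisible.
\end{enumerate}
Since the prime ideals of degree one have density one, ($N$1) follows from Chebotarev's theorem for $K(\sqrt a)/K$, and ($N$2) from Dirichlet's theorem for the ray class of $(m)$ modulo $p$ \cite[Chapter VII, \S13]{Neukirch}. Fact ($N$3) follows from the unit theorem and the finiteness of the class number \cite[Chapter I, \S11]{Neukirch}.

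\section{Preliminaries for the main theorem}

In the first two lemmas, $(A,B)$ is a pair that satisfies (a), (b) and $\det A\ne0$. We put $f(t):=\det(At-B)$, fix a root $\theta$ of this cubic, and write $K:=\Q(\theta)$ and $C:=A\theta-B$. By (a), we have $C\neq0$.

\begin{lem}\label{lem:root}
\begin{enumerate}[(i)]
\item The rank of $C$ is $2$ if $\theta$ is a simple root, and $1$ otherwise.
\item If $\theta$ is simple and $0\ne\bv\in K^3$ satisfies $\bv C=0$, then $A(\bv)\ne0$ and $A(\bv)\doteq-\Delta(C)f'(\theta)$ in $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0\neq\bv\in K^3$ satisfy $\bv C=0$. Take a basis of $K^3$ that ends with $\bv$ and in which $C=[c_1,c_2,0]$. Differentiating $f(t)=\det(C+(t-\theta)A)$ gives
\[
f'(\theta)=s^2c_1c_2A(\bv),
\]
where $s\in K^\times$ comes from the change of basis. This proves both assertions for a simple root. A multiple root is rational. In that case $B(\bv)=\theta A(\bv)$ and (b) imply $A(\bv)\ne0$, so $c_1c_2=0$.
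\end{proof}

Suppose that $f$ has three distinct roots. For one root $\theta$ of each irreducible factor, choose any $0\ne\bv_\theta\in\Q(\theta)^3$ with $\bv_\theta(A\theta-B)=0$, and put $\bv_{\sigma\theta}:=\sigma\bv_\theta$ for $\sigma\in{\rm Gal}(\bar\Q/\Q)$. We call these three vectors a \textit{conjugate system}. For distinct roots $\theta,\theta'$ we have
\[
\theta\,\bv_\theta A\tr{\bv_{\theta'}}=\bv_\theta B\tr{\bv_{\theta'}}=\theta'\,\bv_\theta A\tr{\bv_{\theta'}},
\]
so the vectors are orthogonal for both $A$ and $B$. Since $A(\bv_\theta)\ne0$, they form a basis of $\bar\Q^3$, and
\begin{equation}\label{eq:diag}
(A,B)\Bigl(\sum_\theta x_\theta\bv_\theta\Bigr)
=\Bigl(\sum_\theta A(\bv_\theta)x_\theta^2,\ \sum_\theta\theta A(\bv_\theta)x_\theta^2\Bigr).
\end{equation}

\begin{lem}\label{lem:split}
If $C$ splits over $K$, then $\theta\in\Q$.
\end{lem}

\begin{proof}
If $\theta$ is quadratic, then $C$ has a factor $l+\theta l'$, where $l,l'$ are rational linear forms. These have a common zero $0\ne\x\in\Q^3$. From $\theta A(\x)=B(\x)$ we obtain $A(\x)=B(\x)=0$, contrary to (b).

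If $\theta$ is cubic, Lemma~\ref{lem:root}(ii) allows us to choose a conjugate system with $A(\bv_\theta)=-1/f'(\theta)$ for all three roots. The vector $\sum_\theta\bv_\theta$ is rational and non-zero. It is a common zero of $A$ and $B$, by Eq.(\ref{eq:diag}) and Euler's identities $\sum_\theta1/f'(\theta)=\sum_\theta\theta/f'(\theta)=0$. This also contradicts (b).
\end{proof}

\begin{lem}\label{lem:local}
Let $C_1,C_2$ be non-zero ternary quadratic forms over a number field $K$, with $C_1(\Q^3)=C_2(\Q^3)$.
\begin{enumerate}[(i)]
\item If $\rank C_1<\rank C_2$, then $C_1$ splits over $K$, and hence $\rank C_2=3$.
\item If both forms have rank $2$, then $\Delta(C_1)\doteq\Delta(C_2)$ in $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix diagonalizations of $C_1,C_2$ over $K$. We consider embeddings $K\subset\Q_p$ for which $p$ is odd and the non-zero diagonal entries are units; this excludes only finitely many $p$. Let $\nu_i$ be the number of classes in $\Q_p^\times/(\Q_p^\times)^2$ that $C_i$ represents over $\Q_p$. The classes are open and $\Q^3$ is dense in $\Q_p^3$, so $\nu_1=\nu_2$. On the other hand,
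\[
\nu_i=\begin{cases}
1&\text{if }\rank C_i=1,\\
2&\text{if }\rank C_i=2\text{ and }\Delta(C_i)\notin(\Q_p^\times)^2,\\
4&\text{otherwise.}
\end{cases}
\]
Indeed, in the second case the non-zero values are the elements of even valuation, and in the third case $C_i$ contains a hyperbolic plane over $\Q_p$.

If $C_1$ has rank $1$, or has rank $2$ and does not split, then ($N$1) provides an embedding with $\nu_1=1$ or $\nu_1=2$, respectively. Hence $C_2$ has the same rank, which proves (i). If (ii) fails, apply ($N$1) to $\Delta(C_1)\Delta(C_2)$. Exactly one of the two discriminants is then a square in $\Q_p$, so $\nu_1\ne\nu_2$, a contradiction.
\end{proof}

\section{Representations of binary quartic forms}

This section provides the means to exclude case (i) of Lemma~\ref{lem:local} for our pencils. For a binary quartic form $F$ over $\Q$, put
\[
S(F):=\{s^2F(u,v): s\in\Q^\times,\ 0\ne(u,v)\in\Q^2\}.
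\]
By homogeneity, it suffices to let $u,v$ run over coprime integers.

\begin{prop}\label{prop:quartic}
Let $F$ be a binary quartic form and $g_1,g_2$ be binary quadratic forms, all over $\Q$ and without non-trivial rational zeros. Then $S(F)\ne q_\Q(g_1)\cup q_\Q(g_2)$.
\end{prop}

We may assume $g_j=e_j(x^2-D_jy^2)$. Then $M_j:=\Q(\sqrt{D_j})$ is a quadratic field, and $q_\Q(g_j)=e_jN(M_j^\times)$. The next two lemmas treat the two inclusions separately. In both, $F$ is as in the proposition and \textit{has no multiple factor}.

\begin{lem}\label{lem:norm}
If $S(F)\subset q_\Q(g_1)\cup q_\Q(g_2)$, then for $j=1$ or $2$ we have $F=cG\bar G$, where $c\in\Q^\times$ and $G$ is a binary quadratic form over $M_j$ with $G(1,0)=1$.
\end{lem}

\begin{proof}
Suppose that, for each $j$, some root $\alpha_j$ of $F(u,1)$ satisfies $M_j\not\subset\Q(\alpha_j)$. By ($N$1), there are distinct odd primes $p_1,p_2$ and embeddings $\Q(\alpha_j)\subset\Q_{p_j}$ such that, in $\Q_{p_j}$, $e_j$ is a unit and $D_j$ is a non-square unit. Every element of $q_\Q(g_j)$ then has even valuation at $p_j$. As $\alpha_j$ is a simple root, $F(u,1)$ has odd valuation on a non-empty open subset of $\Q_{p_j}$. By weak approximation, there is $u\in\Q$ such that $F(u,1)$ has odd valuation at both $p_1$ and $p_2$. This contradicts the assumption.

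Hence, for some $j$, we have $M_j\subset\Q(\alpha)$ for every root $\alpha$. The minimal polynomial of $\alpha$ over $\Q$ is then $H\bar H$, where $H$ is its minimal polynomial over $M_j$. Taking the product over the irreducible factors of $F(u,1)$ proves the lemma.
\end{proof}

\begin{lem}\label{lem:descent}
Let $F=cG\bar G$, where $c\in\Q^\times$ and $G$ is a binary quadratic form over a quadratic field $M$ with $G(1,0)=1$. Then $eN(M^\times)\not\subset S(F)$ for every $e\in\Q^\times$.
\end{lem}

\begin{proof}
The resultant of $G$ and $\bar G$ is non-zero. By ($N$3), there is a principal ideal domain $R=\mathcal O_M[1/n]$ that contains the coefficients of $G$, and in which this resultant, $2$, $c$, $e$ and the discriminant of $M$ are units. Let $\Omega$ be the field generated over $M$ by
\begin{itemize}
\item the square roots of all units of $R$,
\item the roots $\alpha$ of $F(u,1)$, and the square roots of all $G(\alpha,1)$ and $\bar G(\alpha,1)$.
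\end{itemize}
This is a number field by ($N$3). By ($N$1), we may regard it as a subfield of $\Q_p$ for some $p\nmid n$. The ring $R$ and the listed generators are integral over $\Z[1/n]$, so they lie in $\Z_p$. Residues below are taken modulo $p\Z_p$.

Let $\pi$ generate the prime ideal $R\cap p\Z_p$. Since $p$ splits in $M$, we have $\bar\pi\in\Z_p^\times$. Choose $m\in\Z$ such that $m\bar\pi$ is a quadratic non-residue. By ($N$2), there is $\rho\in m+p\mathcal O_M$ such that $|N(\rho)|$ is a prime not dividing $np$. Then $\pi,\bar\pi,\rho,\bar\rho$ are pairwise non-associate primes of $R$. As $\rho\equiv\bar\rho\equiv m$,
\begin{equation}\label{eq:nonres}
\text{both $\bar\pi\rho$ and $\bar\pi\bar\rho$ are quadratic non-residues.}
\end{equation}

We claim that $eN(\pi\rho)\notin S(F)$. Otherwise there are coprime integers $u,v$ and $s\in\Q^\times$ such that $\gamma:=G(u,v)\in R$ satisfies
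\[
\gamma\bar\gamma=(e/c)\,s^2\,\pi\bar\pi\rho\bar\rho .
\]
The elements $\gamma,\bar\gamma$ are coprime in $R$, because the resultant is a unit. After exchanging $G$ and $\bar G$ if necessary, $\pi$ has odd exponent in $\gamma$. Then, in the factorization of $\bar\gamma$, the prime $\pi$ does not occur, $\bar\pi$ and exactly one $\rho'\in\{\rho,\bar\rho\}$ have odd exponent, and all other primes have even exponent. Thus
\[
\bar\gamma=\varepsilon\,\bar\pi\rho'\xi^2,\qquad \varepsilon\in R^\times,\quad \xi\in R\setminus\pi R.
\]
Since $\varepsilon$ is a square in $\Z_p$, (\ref{eq:nonres}) shows that $\bar\gamma$ is a quadratic non-residue.

However, $G(u,v)\equiv0$ implies $u\equiv\alpha v$ for a root $\alpha\in\Z_p$ of $G(\,\cdot\,,1)$. Therefore $\bar\gamma=\bar G(u,v)\equiv v^2\bar G(\alpha,1)$, and the right-hand side is a square in $\Z_p$. This contradiction proves the claim.
\end{proof}

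\begin{proof}[Proof of Proposition \ref{prop:quartic}]
Suppose that the two sets are equal. If $F$ has no multiple factor, Lemmas~\ref{lem:norm} and \ref{lem:descent} give $q_\Q(g_j)\not\subset S(F)$ for some $j$, a contradiction. Otherwise, having no rational linear factor, $F$ is a constant $c$ times the square of a rational quadratic form. Then $g_1(x_1,x_2)$ and $cx_1^2$ take the same values on $\Q^3$, contrary to Lemma~\ref{lem:local}(i).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The hypotheses and the conclusions are unchanged if the same element of $GL_2(\Q)$ is applied to both pairs. By non-singularity, we may therefore assume $\det A_1\det A_2\ne0$. Put $f_i(t):=\det(A_it-B_i)$. By (a) and (c), Lemma~\ref{lem:local} applies to the forms $A_i\theta-B_i$ over $\Q(\theta)$, for every $\theta\in\bar\Q$. We begin with Eq.(\ref{eq:det}).

\begin{prop}\label{prop:det}
The cubics $f_1$ and $f_2$ are proportional.
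\end{prop}

\begin{proof}
It suffices to show that $C_i:=A_i\theta-B_i$ ($i=1,2$) have the same rank for every $\theta\in\bar\Q$. Indeed, by Lemma~\ref{lem:root}(i), the two cubics then have the same simple roots and the same multiple roots.

Suppose, say, that $\rank C_1<\rank C_2$. By Lemmas~\ref{lem:local}(i) and \ref{lem:split}, $\theta$ is rational, $C_1$ splits over $\Q$, and $C_2$ has rank $3$. By (c), the set
\[
T:=\{A_i(\x):0\ne\x\in\Q^3,\ C_i(\x)=0\}
\]
does not depend on $i$, and by (b) it does not contain $0$.

The zeros of $C_1$ form two rational planes. Hence $T=q_\Q(g_1)\cup q_\Q(g_2)$, where $g_1,g_2$ are the restrictions of $A_1$ to these planes. In particular $T\ne\emptyset$, so $C_2$ is isotropic. In suitable rational coordinates, $C_2$ is a multiple of $x_1x_3-x_2^2$, and its rational zeros are the rational multiples of the vectors $(u^2,uv,v^2)$ with $u,v\in\Q$. Hence also $T=S(F)$, where $F(u,v):=A_2(u^2,uv,v^2)$. Since $0\notin T$, this contradicts Proposition~\ref{prop:quartic}.
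\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition~\ref{prop:det}, integers $r_1,r_2$ satisfying Eq.(\ref{eq:det}) exist. Fix any such integers, and put $f:=f_1/r_1=f_2/r_2$.

\medskip\noindent
\textit{Case of three distinct roots.}
Take a conjugate system $(\bv_{i,\theta})_\theta$ for each pair. Since $r_if_i'=r_i^2f'$, Lemma~\ref{lem:root}(ii) gives
\[
r_iA_i(\bv_{i,\theta})\doteq-\Delta(A_i\theta-B_i)\,f'(\theta)\quad\text{in }\Q(\theta).
\]
By Lemma~\ref{lem:local}(ii), the square class on the right does not depend on $i$. We may therefore rescale the second system, by conjugate factors at conjugate roots, so that
\[
r_1A_1(\bv_{1,\theta})=r_2A_2(\bv_{2,\theta})\quad\text{for every root }\theta.
\]
Define $w\in GL_3(\bar\Q)$ by $\bv_{1,\theta}\,w=\bv_{2,\theta}$. The Galois group permutes these three conditions, so $w\in GL_3(\Q)$. Now Eq.(\ref{eq:equiv}) follows from Eq.(\ref{eq:diag}).

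\medskip\noindent
\textit{Case of a multiple root $\theta$.}
Here $\theta\in\Q$, and the forms $A_i\theta-B_i$ have rank $1$ and a common value $c\ne0$. Choose rational coordinates for each pair so that $A_i\theta-B_i=cx_3^2$. By (b), the restriction $\phi_i$ of $A_i$ to the plane $x_3=0$ is anisotropic, hence of rank $2$. After adding multiples of $x_3$ to $x_1$ and $x_2$, we have $A_i=\phi_i(x_1,x_2)+d_ix_3^2$ with $d_i\ne0$. Thus
\[
A_it-B_i=(t-\theta)\,\phi_i(x_1,x_2)+\bigl(d_i(t-\theta)+c\bigr)x_3^2 .
\]
The simple root of $f$ is $\theta'=\theta-c/d_i$, so $d_1=d_2$. Moreover, $A_i\theta'-B_i=(\theta'-\theta)\phi_i$. Hence $\phi_1,\phi_2$ have a common value $e\ne0$ and, by Lemma~\ref{lem:local}(ii), a common discriminant $\Delta$. Both are therefore equivalent to $[e,-e\Delta]$.

Returning to the original coordinates, we obtain $(A_1,B_1)(\x)=(A_2,B_2)(\x w_0)$ for some $w_0\in GL_3(\Q)$. Then $r_1/r_2=f_1/f_2=(\det w_0)^2$, and $w:=(\det w_0)\,w_0$ satisfies Eq.(\ref{eq:equiv}).
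\end{proof}

\appendix

\section{Two pairs with the same representations over every completion of $\Q$}

The proof of \cite[Proposition 7.1]{OT} ends by treating the pairs
\[
P=(x^2+Dz^2,\ y^2+Dz^2),\qquad P'=(x^2+Dz^2,\ \lambda^2(y^2+Dz^2)),\qquad\lambda^2\ne1.
\]
If $q_\Q(P)=q_\Q(P')$ and $0\neq q=u_1^2+Du_3^2$, then $P$ represents $(q,\lambda^{2k}q)$ for all $k\in\Z$. It is inferred there that a representing vector can be taken with $z=u_3$, and a contradiction is then derived in a single field $\Q_p$. We see no reason why $z$ can be prescribed. In fact, the following example shows that the local sets of representations do not always distinguish $P$ from $P'$.

Let $D=7$ and $\lambda=8$. Both pairs satisfy (a) and (b), and their determinants $-7t(t-1)$ and $-448t(t-64)$ are not proportional. We claim that $q_k(P)=q_k(P')$ for every completion $k$ of $\Q$, \textit{i.e.}, that $(a,b)\in q_k(P)$ if and only if $(a,64b)\in q_k(P)$.

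This is clear for $k=\R$. If $-7$ is a square in $\Q_p$, as it is for $p=2$, then taking $|z|_p$ large shows that $q_{\Q_p}(P)=\Q_p^2$. For the remaining primes, $\ord_p(x^2+7z^2)=\min(\ord_px^2,\ord_p7z^2)$. We may assume that $(a,b)\ne(0,0)$ and that $a,b$ are both values of $x^2+7z^2$ on $\Q_p^2$. After multiplying $(a,b)$ by a square, there are three cases.
\begin{enumerate}[(i)]
\item $\ord_pa\ne\ord_pb$. Then $(a,b)$ is represented if and only if the entry of smaller valuation is a square. Indeed, if this entry is $b$, every solution of $x^2+7z^2=a$ satisfies $b-7z^2\doteq b$.

\item $\ord_pa=\ord_pb=0$. Then $(a,b)$ is always represented. For $p=7$, take $z=0$. For $p\ne7$, it suffices by Hensel's lemma to find a smooth solution modulo $p$. If $a\equiv b$, the affine conic $x^2+7z^2=a$ has $p+1$ points over $\mathbb F_p$, so there is a solution with $x=y\ne0$. If $a\not\equiv b$, the two equations define a curve whose projective closure is smooth of genus one. It has an $\mathbb F_p$-point by Hasse's bound, and none at infinity.

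\item $p=7$ and $\ord_7a=\ord_7b=1$. Then $(a,b)$ is represented if and only if $a\equiv b\pmod{49}$. The condition is necessary because $x,y\in7\Z_7$. Conversely, solve $x^2-y^2=a-b$ in $7\Z_7$. Then $(a-x^2)/7\equiv a/7\pmod7$ is a square, which gives $z$.
\end{enumerate}
Each criterion is unchanged by $b\mapsto64b$, and the claim follows. Thus Theorem~\ref{thm:main} becomes false if (c) is replaced by the same condition over all completions, and a global argument such as Lemma~\ref{lem:descent} is necessary.

\end{document}
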